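\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{nolistsep, noitemsep}

\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\Expect}[1]{\mathbb E\left[#1\right]}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{chernoff}{The Chernoff Bound}
\newtheorem*{slll}{The Lov\'asz Local Lemma}

\title{Colourings, transversals and list packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The List Packing Conjecture of Cambie, Cames van Batenburg, Davies and Kang asserts that if a graph can be coloured from any lists of size $r$, then for some $k=O(r)$ any lists of size $k$ can be partitioned into $k$ proper colourings. We prove this up to an additive logarithmic term.

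More precisely, every graph on $n$ vertices with list chromatic number $r$ has list packing number $O(r+\log n)$. This confirms the conjecture whenever $r=\Omega(\log n)$, and so for all graphs of average degree $n^{\Omega(1)}$. The previous general bounds were $O(r\log n)$ and $2^{O(r)}$.

We also obtain two results with no dependence on $n$. The fractional list packing number is $O(r\log r)$, and lists of size $2r$ suffice to grant an $\Omega(1/r)$ fraction of any set of colour requests.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a finite simple graph and let $L$ be a \emph{$k$-list-assignment} of $G$, so that each vertex $v$ has a set $L(v)$ of exactly $k$ colours. The \emph{cover graph} $H_\ell(G,L)$ has a vertex $(v,c)$ for each $v\in V(G)$ and $c\in L(v)$, with $(u,c)$ adjacent to $(v,c)$ whenever $uv\in E(G)$. Its independent transversals with respect to the parts $\{v\}\times L(v)$ are the proper $L$-colourings of $G$. We call $G$ \emph{$k$-choosable} if such a colouring exists for every $k$-list-assignment, and the least such $k$ is the \emph{list chromatic number} $\chi_\ell(G)$.

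An \emph{$L$-packing} is a partition of the cover graph into independent transversals. Equivalently, it is a sequence of proper $L$-colourings $\phi_1,\dots,\phi_k$ with $\{\phi_1(v),\dots,\phi_k(v)\}=L(v)$ for every $v$. The \emph{list packing number} $\chi^\star_\ell(G)$ is the least $k$ for which every $k$-list-assignment of $G$ admits a packing. The study of disjoint list colourings was suggested by Alon, Fellows and Hare~\cite{AFH96}, and Cambie, Cames van Batenburg, Davies and Kang~\cite{CCDK24} put the following question at its centre.
\begin{enumerate}[(A)]
\item\label{question} How large can $\chi^\star_\ell(G)$ be in terms of $\chi_\ell(G)$?
\end{enumerate}
Their \emph{List Packing Conjecture} is that $\chi^\star_\ell(G)\le C\chi_\ell(G)$ for an absolute constant $C$.

Most of what is known about independent transversals is expressed in terms of degrees. In a graph of maximum degree $d$, parts of size $2d$ guarantee one independent transversal, by a theorem of Haxell~\cite{Hax01}. Reed and Sudakov~\cite{ReSu02} lowered this to $d+o(d)$ for the graphs $H_\ell(G,L)$, and Loh and Sudakov~\cite{LoSu07} did so whenever each vertex has $o(d)$ neighbours in each part. Kang and Kelly~\cite{KaKe22}, and independently Glock and Sudakov~\cite{GlSu22}, showed that it is enough here to bound the average degree of each part. Loh and Sudakov conjectured a packing version of their theorem; see Chakraborti and Tran~\cite{ChTr} and Zhang~\cite{Zha26} for work in that direction.

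Question~\ref{question} is of a different kind, since it gives no reason why one colouring should exist and the degrees may be far larger than the lists. To our knowledge the best general answers are the following two, both from~\cite{CCDK24}. First, $\chi^\star_\ell(G)$ is at most twice the degeneracy of $G$ (if $G$ has an edge). With a theorem of Alon~\cite{Alo00} this gives $\chi^\star_\ell(G)\le 2^{O(\chi_\ell(G))}$. Second, if $G$ has $n$ vertices and fractional chromatic number $\chi_f(G)$, then $\chi^\star_\ell(G)=O(\chi_f(G)\log n)$, which is $O(\chi_\ell(G)\log n)$. We show that the logarithm need only be added.

\begin{theorem}\label{thm:additive}
There is a constant $C$ such that every graph $G$ on $n$ vertices satisfies
\[
\chi^\star_\ell(G)\le C\left(\chi_\ell(G)+\log n\right).
\]
\end{theorem}

\noindent
Thus, for each fixed $\eps>0$, the List Packing Conjecture holds for all graphs with $\chi_\ell(G)\ge\eps\log n$. By Alon's theorem it therefore holds for all graphs having a subgraph of average degree at least $n^\eps$.

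\subsection*{Bounds that do not depend on the order}

Theorem~\ref{thm:additive} follows from a sharper statement, in which $n$ is replaced by the number of lists that share a colour. This statement also covers the natural relaxation of the problem. Following~\cite{CCDK24b}, a \emph{fractional $L$-packing} is a random proper $L$-colouring $\phi$ such that $\phi(v)$ is uniform on $L(v)$ for every $v$. The \emph{fractional list packing number} $\chi^\bullet_\ell(G)$ is defined accordingly.

\begin{theorem}\label{thm:main}
There is a constant $C$ for which the following is true. Let $r\ge2$, let $G$ be an $r$-choosable graph of maximum degree $\Delta$, and let $L$ be a $k$-list-assignment of $G$ with
\[
k\ge C\left(r+\min\{\log(\Delta+1),\,r\log r\}\right).
\]
\begin{enumerate}[$(i)$]
\item\label{main:frac} There is a fractional $L$-packing.
\item\label{main:int} If every colour lies in at most $M$ lists and $k\ge C\sqrt{\log M}$, then there is an $L$-packing.
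\end{enumerate}
\end{theorem}

\noindent
We may always take $M=n$, and $\Delta+1\le n$, so part~\ref{main:int} implies Theorem~\ref{thm:additive}. Writing $r=\chi_\ell(G)\ge2$, we also obtain
\[
\chi^\star_\ell(G)=O\big(r\log r+\sqrt{\log n}\big)\qquad\text{and}\qquad\chi^\bullet_\ell(G)=O(r\log r).
\]
As far as we know, the best earlier bound on $\chi^\bullet_\ell(G)$ in terms of $r$ alone was exponential. For regular graphs Alon's theorem gives $\log\Delta=O(r)$. Hence the fractional form of the conjecture holds for all regular graphs, and the conjecture itself holds for those of degree at least $2^{\sqrt{\log n}}$.

One consequence of the conjecture concerns flexibility in the sense of Dvo\v{r}\'ak, Norin and Postle~\cite{DNP19}. A \emph{request} is a map $\rho$ on a set $A\subseteq V(G)$ with $\rho(v)\in L(v)$ for all $v\in A$. Some member of an $L$-packing agrees with $\rho$ on at least $|A|/k$ vertices, a connection studied by Kaul, Mathew, Mudrock and Pelsmajer~\cite{KMMP24}. The conjecture therefore predicts that lists of size $O(r)$ allow an $\Omega(1/r)$ fraction of any request to be granted. We prove this for every graph.

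\begin{theorem}\label{thm:requests}
There is a constant $C$ for which the following is true. If $G$ is $r$-choosable, all lists $L(v)$ have size at least $2r$, and $\rho$ is a request with domain $A$, then some proper $L$-colouring agrees with $\rho$ on at least $|A|/(Cr)$ vertices.
\end{theorem}

\noindent
The fraction is best possible up to the constant, as one sees by letting all vertices of $K_r$ request the same colour.

We do not settle the List Packing Conjecture in full: it remains open for graphs with $\chi_\ell(G)=o(\log n)$, apart from the cases covered by Theorem~\ref{thm:main}.

The main idea behind Theorem~\ref{thm:main} is to use choosability in two directions. We use it first to assign to each colour some of the $k$ colourings, and afterwards to assign colours to each colouring. Like the bounds of order $\log n$ in~\cite{Alo92} and~\cite{CCDK24}, the proof starts from a random choice made for each colour and shared by all vertices. We then steer the colourings supplied by choosability with a potential function in the manner of Erd\H{o}s and Selfridge~\cite{ErSe73}.

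\subsection*{Structure of the paper}

Section~\ref{sec:tools} lists the three known results that we need. In Section~\ref{sec:twophase} we describe the two phases of the construction, carry out the second, and deduce Theorem~\ref{thm:main}. The first phase is the main one and occupies Section~\ref{sec:mainphase}. Section~\ref{sec:requests} contains the proof of Theorem~\ref{thm:requests}, and we close with some open problems. Logarithms are natural, $[k]=\{1,\dots,k\}$, and we have not tried to optimise constants.

\section{Probabilistic tools}\label{sec:tools}

The first two tools are standard; see~\cite{AlSp16}.

\begin{slll}
Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $s\ge1$ of the others. If $4ps\le1$, then with positive probability none of them occurs.
\end{slll}

\begin{chernoff}
If $X$ is a sum of independent indicator variables and $\Expect{X}\le\mu$, then $\Prob{X\ge2\mu}\le e^{-\mu/3}$.
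\end{chernoff}

The third bounds the density of a choosable graph. Here and throughout we use that subgraphs of $r$-choosable graphs are $r$-choosable.

\begin{theorem}[Alon~\cite{Alo00}]\label{thm:alon}
There is a constant $C_1$ such that every subgraph of an $r$-choosable graph has average degree at most $2^{C_1r}$.
\end{theorem}

\section{A two-phase procedure}\label{sec:twophase}

Let $G$ be $r$-choosable and let $L$ be a $k$-list-assignment of $G$. We call the elements of $[k]$ \emph{indices}; index $i$ stands for the colouring $\phi_i$ that we wish to construct.

Suppose that we are given a set $R(v,c)\subseteq[k]$ for each $v\in V(G)$ and $c\in L(v)$. We think of $i\in R(v,c)$ as permission to put $\phi_i(v)=c$. Say that $c\in L(u)$ is \emph{blocked at $(u,i)$} if $i\in R(v,c)$ for some neighbour $v$ of $u$ with $c\in L(v)$. We call $R$ a \emph{reservation} if
\begin{enumerate}[(R1)]
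\item\label{R1} $R(u,c)\cap R(v,c)=\varnothing$ for all $uv\in E(G)$ and $c\in L(u)\cap L(v)$, and
\item\label{R2} at most $k/32-r$ colours are blocked at $(u,i)$, for all $u\in V(G)$ and $i\in[k]$.
\end{enumerate}
A vertex $v$ is \emph{expanding} for $R$ if
\[
\Big|\bigcup_{c\in S}R(v,c)\Big|\ge|S|\qquad\text{for all }S\subseteq L(v)\text{ with }|S|\le k/32.
\]

The first phase produces a reservation. To secure~\ref{R2}, a vertex will stay away from those indices that endanger one of its neighbours. A vertex of very large degree cannot afford to do so for every neighbour, and so we let each vertex excuse a few others. An \emph{$(r,D)$-exemption} of $G$ consists of sets $X(u)\subseteq N(u)$ with $|X(u)|\le r$, one for each vertex $u$, such that every vertex $v$ satisfies
\[
|U(v)|\le D,\qquad\text{where }U(v):=\{u\in N(v):v\notin X(u)\}.
\]
Empty sets $X(u)$ form an $(r,D)$-exemption for any $D\ge\Delta$, which is all that Theorem~\ref{thm:additive} requires. For graphs of larger degree we use the following, which is proved in the appendix.

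\begin{proposition}\label{prop:exempt}
For $r\ge2$, every $r$-choosable graph has an $(r,D)$-exemption with $\log D=O(r\log r)$.
\end{proposition}

The outcome of the first phase is as follows.

\begin{theorem}\label{thm:reserve}
There are constants $C_0,c_0>0$ for which the following is true. Let $G$ be an $r$-choosable graph with an $(r,D)$-exemption, where $D\ge1$, and let $L$ be a $k$-list-assignment of $G$ with $k\ge C_0(r+\log D)$. Then there is a random reservation for which
\begin{itemize}
\item each vertex is expanding with probability at least $1-e^{-c_0k^2}$, and
\item all vertices are expanding with positive probability, provided that every colour lies in at most $M$ lists and $k\ge C_0\sqrt{\log M}$.
\end{itemize}
\end{theorem}

We prove Theorem~\ref{thm:reserve} in Section~\ref{sec:mainphase}. Even at an expanding vertex, many indices may be reserved for no colour at all. The second phase fills these in one at a time. The point is that, until the last index has been filled, there are always many colours with which to make progress.

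\begin{theorem}\label{thm:complete}
Let $G$ be $r$-choosable, let $L$ be a $k$-list-assignment of $G$, and let $R$ be a reservation. Then there are proper $L$-colourings $\phi_1,\dots,\phi_k$ such that $\{\phi_1(v),\dots,\phi_k(v)\}=L(v)$ for every expanding vertex $v$.
\end{theorem}

\begin{proof}
For each expanding vertex $v$ we maintain a bipartite graph $B_v$ between $L(v)$ and $[k]$, together with a maximum matching $F_v$ of $B_v$. Initially $ci\in E(B_v)$ if and only if $i\in R(v,c)$. Edges will only be added, and an index covered by $F_v$ will stay covered. We perform steps $i=1,\dots,k$. Say that a vertex is \emph{active} in step $i$ if it is not expanding, or if it is expanding and its current matching does not cover $i$.

Let $v$ be active and expanding. The two sides of $B_v$ have equal size, so $F_v$ also misses some colour $c_*$. Let $Z_v$ be the set of colours reachable from $c_*$ by $F_v$-alternating paths, including $c_*$ itself. As $F_v$ is maximum, every index with a neighbour in $Z_v$ is matched, necessarily to a colour of $Z_v\setminus\{c_*\}$. Hence
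\[
\Big|\bigcup_{c\in Z_v}R(v,c)\Big|\le|N_{B_v}(Z_v)|\le|Z_v|-1.
\]
Since $v$ is expanding, this forces $|Z_v|>k/32$. If $v$ is not expanding, we put $Z_v=L(v)$.

By~\ref{R2}, each active vertex $v$ has at least $r$ colours in $Z_v$ that are not blocked at $(v,i)$. So the subgraph induced by the active vertices has a proper colouring $\psi_i$ from these colours. For each active expanding $v$, switch $F_v$ along an alternating path from $c_*$ to $\psi_i(v)$. The resulting matching covers the same indices and misses $\psi_i(v)$. Now add the edge between $\psi_i(v)$ and $i$ to both $B_v$ and $F_v$. One new edge raises the matching number by at most one, so $F_v$ is again maximum. This completes step~$i$.

After step $k$, each $F_v$ covers $[k]$ and is therefore perfect. Let $\phi_i(v)$ be the colour matched to $i$ by $F_v$ if $v$ is expanding, and let $\phi_i(v)=\psi_i(v)$ otherwise. It remains to check that $\phi_i$ is proper. If $\phi_i(v)=c$, then either $i\in R(v,c)$, or $v$ was active in step $i$ and $\psi_i(v)=c$. Suppose that two adjacent vertices both receive $c$. They cannot both be of the first kind, by~\ref{R1}. They cannot both be of the second kind, as $\psi_i$ is proper. They cannot be one of each kind, as $\psi_i$ avoids blocked colours.
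\end{proof}

We can now deduce the main result from Theorem~\ref{thm:reserve}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:exempt} and the remark before it, $G$ has an $(r,D)$-exemption with $D\ge1$ and $\log D=O(\min\{\log(\Delta+1),r\log r\})$. If $C$ is large enough, then Theorem~\ref{thm:reserve} applies to lists of size $k$ and to lists of size $k-1$. Part~\ref{main:int} follows by applying Theorem~\ref{thm:complete} to a reservation for which all vertices are expanding.

Suppose that part~\ref{main:frac} fails. Then the constant vector $1/k$ lies outside the convex hull of the indicator vectors of the proper $L$-colourings. By separation, there are real weights $w(v,c)$ such that every proper $L$-colouring $\phi$ satisfies
\begin{equation}\label{eq:separate}
\sum_{v}w(v,\phi(v))<\frac1k\sum_v\sum_{c\in L(v)}w(v,c).
\end{equation}
Adding a constant to all the weights at one vertex preserves~\eqref{eq:separate}, so we may assume that $\min_{c\in L(v)}w(v,c)=0$ for each $v$. Delete a colour of weight zero from each list. Apply Theorems~\ref{thm:reserve} and~\ref{thm:complete} to the resulting $(k-1)$-list-assignment, and let $\phi$ be a uniformly random one of the $k-1$ colourings obtained. For large $C$, each vertex is expanding with probability at least $1-1/k$. As the weights are non-negative,
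\[
\Expect{w(v,\phi(v))}\ge\left(1-\frac1k\right)\frac1{k-1}\sum_{c\in L(v)}w(v,c)=\frac1k\sum_{c\in L(v)}w(v,c).
\]
Summing over $v$ contradicts~\eqref{eq:separate}.
\end{proof}

\section{The main phase}\label{sec:mainphase}

In this section we prove Theorem~\ref{thm:reserve}. An edge whose ends have disjoint lists plays no part in the definition of a reservation. We therefore delete all such edges and restrict the sets $X(u)$ and $U(v)$ accordingly. Put
\[
q=128,\qquad d=50,\qquad b=8qd,\qquad m=\left\lfloor\frac{k}{qd}\right\rfloor.
\]
By taking $C_0$ large we may assume that $k$ exceeds any absolute constant, and that
\begin{equation}\label{eq:parameters}
qdm\ge\frac k2,\qquad \frac m4\ge r,\qquad (b+1)r\le\frac k{64},\qquad qDe^{-k/(3q)}\le e^{-k/(4q)}.
\end{equation}

Fix $dm$ disjoint subsets of $[k]$ of size $q$, called \emph{bundles}, and arrange them into $d$ \emph{blocks} of $m$ bundles each. Independently for each colour $c$ and each bundle, let $c$ \emph{mark} a uniformly random index of the bundle. These marks are the only source of randomness. We use the following notation.
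\begin{itemize}
\item For $a\in[d]$, let $J_a(c)$ be the set of the $m$ indices that $c$ marks in block $a$.
\item For a set $S$ of colours and $I\subseteq[k]$, let $\mu(S,I)=\sum_{c\in S}\sum_{a\in[d]}|I\cap J_a(c)|$.
\item A bundle is \emph{spoiled for $v$} if, for some $u\in U(v)$, one of its indices is marked by more than $2k/q$ colours of $L(u)$.
\end{itemize}
We call a vertex $v$ \emph{good} if
\begin{enumerate}[(G1)]
\item\label{G1} at most $m/4$ bundles are spoiled for $v$, and
\item\label{G2} $\mu(S,I)\le2t^2/q$ for all $S\subseteq L(v)$ and $I\subseteq[k]$ with $|S|=|I|=t\ge2^{-20}k$.
\end{enumerate}

\begin{claim}\label{claim:good}
There is an absolute constant $c_0>0$ such that each vertex is good with probability at least $1-e^{-c_0k^2}$. If every colour lies in at most $M$ lists and $k\ge C_0\sqrt{\log M}$, then all vertices are good with positive probability.
\end{claim}

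\begin{proof}
The number of colours of $L(u)$ that mark a given index of a bundle is binomial with mean $k/q$. By the Chernoff Bound and~\eqref{eq:parameters}, a given bundle is spoiled for $v$ with probability at most $qDe^{-k/(3q)}\le e^{-k/(4q)}$. Distinct bundles are spoiled independently, so~\ref{G1} fails with probability at most
\[
2^{dm}\exp\left(-\frac{k}{4q}\cdot\frac m4\right)\le2^k\exp\left(-\frac{k^2}{32q^2d}\right).
\]
If $|S|=|I|=t$, then $\mu(S,I)$ is a sum of independent indicator variables, one for each colour of $S$ and each bundle, and its mean is at most $t^2/q$. So~\ref{G2} fails with probability at most $4^k\exp(-2^{-40}k^2/(3q))$. As $k$ is large, the first assertion follows.

For the second, let $G^+\supseteq G$ be the graph in which two vertices are adjacent if their lists meet. It has maximum degree at most $kM$. Whether $v$ is good depends only on the marks of the colours in the lists of $U(v)\cup\{v\}$. This event is thus mutually independent of the events for all vertices at distance more than $3$ from $v$ in $G^+$, which leaves at most $3(kM)^3$ others. We have $12(kM)^3e^{-c_0k^2}\le1$ if $C_0$ is large, and so the Lov\'asz Local Lemma applies.
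\end{proof}

From now on the marks are fixed. By Claim~\ref{claim:good}, it suffices to construct a reservation for which every good vertex is expanding.

For each good vertex $v$, each $c\in L(v)$ and each $a\in[d]$, we will choose an index $i_a(v,c)\in J_a(c)$. We then put $R(v,c)=\{i_1(v,c),\dots,i_d(v,c)\}$, and we put $R(v,c)=\varnothing$ if $v$ is not good. Choosability will let us make these choices differ on adjacent vertices. However, it gives us no say in which of $r$ candidates is chosen, so we must offer only candidates that are harmless. We measure harm by the following potential.

At any moment, and for a good vertex $v$, let
\[
\xi_v(c,a,I)=
\begin{cases}
4|I\cap J_a(c)|/m&\text{if $i_a(v,c)$ has not yet been chosen,}\\
1&\text{if it has been chosen and lies in $I$,}\\
0&\text{if it has been chosen and lies outside $I$.}
\end{cases}
\]
Define
\[
\Phi_v=\sum_{(S,I)}\ \prod_{c\in S}\prod_{a\in[d]}\xi_v(c,a,I),
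\]
where the sum is over all $S\subseteq L(v)$ and $I\subseteq[k]$ with $1\le|S|=|I|\le k/32$.

\begin{claim}\label{claim:initial}
Before any choice is made, $\Phi_v<1$ for every good vertex $v$.
\end{claim}

\begin{proof}
Let $|S|=|I|=t$. By the inequality of arithmetic and geometric means and~\eqref{eq:parameters}, the term of $(S,I)$ is at most
\[
\left(\frac{4\mu(S,I)}{dmt}\right)^{dt}\le\left(\frac{8q\,\mu(S,I)}{kt}\right)^{50t}.
\]
There are at most $(ek/t)^{2t}$ such pairs. If $t\le2^{-20}k=k/(8q)^2$, then we use $\mu(S,I)\le t^2$ and $8qt/k\le(t/k)^{1/2}$. The pairs of size $t$ then contribute at most
\[
(ek/t)^{2t}(t/k)^{25t}\le4^{-t}.
\]
If $2^{-20}k<t\le k/32$, then~\ref{G2} gives $8q\mu(S,I)/(kt)\le16t/k\le1/2$. In this case the contribution is at most $(2^{20}e)^{2t}2^{-50t}\le4^{-t}$. Altogether $\Phi_v\le\sum_{t\ge1}4^{-t}=1/3$.
\end{proof}

Suppose that $i_a(v,c)$ is about to be chosen. Call $i\in J_a(c)$ \emph{safe for $v$} if
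\begin{itemize}
\item the bundle containing $i$ is not spoiled for $v$,
\item $i$ has so far been chosen for fewer than $b$ colours at $v$, and
\item the choice $i_a(v,c)=i$ would not increase $\Phi_v$.
\end{itemize}

\begin{claim}\label{claim:safe}
At least $r$ indices of $J_a(c)$ are safe for $v$.
\end{claim}

\begin{proof}
We show that each of the three conditions excludes at most $m/4$ of the $m$ indices, which suffices by~\eqref{eq:parameters}. For the first condition this is~\ref{G1}, because $J_a(c)$ has only one index in each bundle. For the second, at most $k$ choices have been made at $v$ in block $a$. So at most $k/b\le m/4$ indices of this block have been chosen $b$ times.

For the third, let $W$ be the current sum of those terms of $\Phi_v$ with $c\in S$, and let $W_i$ be the value of this sum after choosing $i$. No other term changes. For each $I$, the new values of $\xi_v(c,a,I)$ add up over $i\in J_a(c)$ to $|I\cap J_a(c)|$, which is $m/4$ times the old value. Hence
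\[
\sum_{i\in J_a(c)}W_i=\frac m4\,W.
\]
Since every $W_i$ is non-negative, at most $m/4$ indices satisfy $W_i>W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reserve}]
Go through the pairs $(c,a)$, where $c$ is a colour and $a\in[d]$, in any order. For the current pair, consider the subgraph of $G$ induced by the good vertices whose lists contain $c$. Give each of these vertices the set of its safe indices as a list. By Claim~\ref{claim:safe} and $r$-choosability, the subgraph has a proper colouring from these lists. Let $i_a(v,c)$ be the index that $v$ receives.

Property~\ref{R1} holds because each of these colourings is proper and the blocks are disjoint.

For~\ref{R2}, fix $u$ and $i$. Each vertex has chosen $i$ for at most $b$ colours, so the vertices of $X(u)$ block at most $br$ colours at $(u,i)$. Every other neighbour $v$ of $u$ has $u\in U(v)$. If more than $2k/q$ colours of $L(u)$ mark $i$, then the bundle of $i$ is spoiled for all these neighbours, and they block nothing at $(u,i)$. Otherwise they block at most $2k/q=k/64$ colours, since they can block only colours that mark $i$. In either case at most $br+k/64\le k/32-r$ colours are blocked, by~\eqref{eq:parameters}.

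Finally let $v$ be good. As $\Phi_v$ never increases, Claim~\ref{claim:initial} shows that $\Phi_v<1$ at the end. By then every term is $0$ or $1$, so every term is $0$. Suppose that $S\subseteq L(v)$ satisfies $|\bigcup_{c\in S}R(v,c)|<|S|\le k/32$. Enlarge this union to a set $I$ of size $|S|$. Then the term of $(S,I)$ equals $1$, a contradiction. So every good vertex is expanding, and Claim~\ref{claim:good} completes the proof.
\end{proof}

\section{Granting requests}\label{sec:requests}

The factor $\log r$ in Theorem~\ref{thm:main} comes from Proposition~\ref{prop:exempt}. When each vertex asks for only one colour we can avoid it, by applying choosability to random lists that test how much the requests obstruct the other vertices.

\begin{proof}[Proof of Theorem~\ref{thm:requests}]
We may assume that $r\ge2$, since a $1$-choosable graph has no edges, and that $A\neq\varnothing$. We shorten each list to exactly $2r$ colours, keeping the requested one.

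Consider any map $\psi:A'\to[r]$ with $A'\subseteq A$; there are $(r+1)^{|A|}$ such maps. For $u\in V(G)$ and $c\in L(u)$, put
\[
\Psi(u,c)=\{\psi(v):v\in N(u)\cap A',\ \rho(v)=c\}
\]
and
\[
f_\psi(u)=\binom{2r}{r}^{-1}\sum_{\substack{S\subseteq L(u)\\|S|=r}}\ \prod_{c\in S}\frac{|\Psi(u,c)|}{r}\le1.
\]
We first find such a map $\psi$ with the following properties:
\begin{enumerate}[(a)]
\item\label{psi:large} $|A'|\ge|A|/2$;
\item\label{psi:proper} $\psi(u)\ne\psi(v)$ whenever $u,v\in A'$ are adjacent and $\rho(u)=\rho(v)$;
\item\label{psi:small} $\sum_{u\in V(G)}f_\psi(u)<4r|A|$.
\end{enumerate}

Make each vertex a \emph{tester} with probability $1/2$. Give each tester $u$ the list $\{(c,j_{u,c}):c\in S_u\}$, where $S_u$ is a uniformly random $r$-subset of $L(u)$ and each $j_{u,c}$ is uniform in $[r]$. All these choices are independent. Say that $u$ \emph{refutes} a map $\psi$ if $u$ is a tester and $j_{u,c}\in\Psi(u,c)$ for every $c\in S_u$. For fixed $\psi$ these events are independent, with probabilities $f_\psi(u)/2$. So the probability that some map violating~\ref{psi:small} is unrefuted is at most $(r+1)^{|A|}e^{-2r|A|}<1/2$. On the other hand, the set $A'$ of non-testers in $A$ satisfies~\ref{psi:large} with probability at least $1/2$. Fix an outcome in which~\ref{psi:large} holds and every map violating~\ref{psi:small} is refuted.

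Give each $v\in A'$ the list $\{\rho(v)\}\times[r]$, and properly colour the subgraph induced by $A'$ and the testers from their lists. Let $(\rho(v),\psi(v))$ be the colour of $v\in A'$. Then~\ref{psi:proper} holds. No tester refutes $\psi$, because each tester has received a colour, so~\ref{psi:small} holds too.

Now let $K$ be a large integer constant. Choose $z_c\in[Kr]$ uniformly and independently for each colour $c$, and put
\[
Y=\{v\in A':\psi(v)=z_{\rho(v)}\}.
\]
By~\ref{psi:proper}, $\rho$ is a proper colouring of $G[Y]$, and by~\ref{psi:large}, $\Expect{|Y|}\ge|A|/(2Kr)$. A colour $c\in L(u)$ is requested by a neighbour of $u$ in $Y$ exactly when $z_c\in\Psi(u,c)$. Call $u$ \emph{starved} if this happens for at least $r$ colours. Then
\[
\Prob{u\text{ is starved}}\le\binom{2r}{r}K^{-r}f_\psi(u)\le(4/K)^rf_\psi(u).
\]

Let $Y'$ be obtained from $Y$ by deleting every vertex that has a starved neighbour. By Theorem~\ref{thm:alon}, repeatedly removing a vertex of minimum degree yields an orientation of $G$ with all outdegrees at most $2^{C_1r}$. A deleted vertex either is an outneighbour of a starved vertex, or is a vertex of $A$ with a starved outneighbour. We bound the first kind using~\ref{psi:small} and the second using $f_\psi\le1$, which gives
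\[
\Expect{|Y\setminus Y'|}\le2^{C_1r}(4/K)^r\left(4r|A|+|A|\right)\le\frac{|A|}{4Kr}.
\]
The last inequality holds for all $r\ge2$ once $K$ is a large enough absolute constant. So $|Y'|\ge|A|/(4Kr)$ in some outcome.

Colour $Y'$ by $\rho$. Every other vertex still has at least $r$ available colours, because it either is not starved or has no neighbour in $Y'$. Hence the colouring extends to $G$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Two obstacles separate Theorem~\ref{thm:main} from the List Packing Conjecture.

The first is the term $\sqrt{\log M}$. It appears because the marks of a colour are shared by all the vertices whose lists contain it. Without any condition on $M$, Theorems~\ref{thm:reserve} and~\ref{thm:complete} still give $k$ proper colourings that partition the lists of all but an $e^{-c_0k^2}$ fraction of the vertices. A way of adjusting the marks near the remaining vertices would give $\chi^\star_\ell(G)=O(r\log r)$ for all $r$-choosable graphs, and would settle the conjecture for regular graphs.

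The second is the factor $\log r$ for graphs of very large maximum degree. Theorem~\ref{thm:requests} removes it when one colour is requested at each vertex. It would be interesting to extend that argument to all colours at once, and so to prove $\chi^\bullet_\ell(G)=O(\chi_\ell(G))$.

Finally, the conjecture was also posed in~\cite{CCDK24} for correspondence colouring. The proof of Theorem~\ref{thm:complete} carries over to any cover graph that retains an independent transversal whenever each part is cut down to $r$ vertices. The first phase, however, relies on conflicts occurring only between equal colours, and we do not know what should replace it.

\appendix
\section{Proof of Proposition~\ref{prop:exempt}}

Let $G$ be $r$-choosable with $r\ge2$, and put $Q=2(er)^r\log r$. We begin with a randomised form of the classical argument that $K_{r,r^r}$ is not $r$-choosable; see~\cite{Alo00,ACK21} for related lower bounds.

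\begin{claim}\label{claim:unbalanced}
Let $A,B\subseteq V(G)$ be disjoint, with $B\ne\varnothing$ and $|B|\ge Q|A|$. Then some vertex of $B$ has fewer than $r$ neighbours in $A$.
\end{claim}

\begin{proof}
Suppose not, so that $A\neq\varnothing$. Give the vertices of $A$ independent uniformly random types in $[r]$. Each vertex of $B$ has neighbours of every type with probability at least $r!/r^r\ge e^{-r}$. Fix the types so that the set $B'$ of such vertices satisfies $|B'|\ge e^{-r}|B|\ge2r^r|A|\log r$.

Give each vertex of type $j$ the list $\{j\}\times[r]$. Independently for each vertex of $B'$, choose $(z_1,\dots,z_r)\in[r]^r$ uniformly and give it the list $\{(j,z_j):j\in[r]\}$. Fix any colouring of $A$ from its lists. Each vertex of $B'$ then sees its whole list on its neighbours with probability at least $r^{-r}$, independently of the others. So the expected number of colourings of $A$ that extend to $B'$ is at most
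\[
r^{|A|}\exp\left(-r^{-r}|B'|\right)\le r^{-|A|}<1.
\]
This contradicts the $r$-choosability of $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exempt}]
Put $D=(Q+1)2^{C_1r}$, so that $\log D=O(r\log r)$. We delete the vertices of $G$ one at a time. Let $G'$ be the current graph, let $A$ be its set of vertices of degree more than $D$, and let $B=V(G')\setminus A$. Theorem~\ref{thm:alon} gives $|A|\le|V(G')|/(Q+1)$, so $B\neq\varnothing$ and $|B|\ge Q|A|$. By Claim~\ref{claim:unbalanced}, some $u\in B$ has fewer than $r$ neighbours in $A$. Let $X(u)$ be the set of these neighbours, and delete $u$.

Now fix a vertex $v$, and consider the first moment at which its degree is at most $D$. This is no later than its deletion. Every neighbour $u$ deleted before that moment has $v\in X(u)$. Thus $U(v)$ is contained in the neighbourhood of $v$ at that moment, and so $|U(v)|\le D$.
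\end{proof}

\end{document}
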